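# Dimension of modules over Baer \*-rings from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaš proved that Lück's dimension theory for arbitrary modules extends from finite von Neumann algebras to a class $\mathcal C$ of finite Baer \*-rings. We give a short proof that works inside the free modules $R^n$. The main step is to apply the parallelogram law twice to the graph of an injective map. This replaces the passage through the maximal ring of quotients in the earlier proofs. Vaš's results on torsion theories and $K_0$ follow in a few lines. An independent last section shows that the parallelogram axiom of $\mathcal C$ follows from the other axioms.

## 1. The theorem and its history

Rings are unital and modules are right modules. Elements of $R^n$ are columns, and "f.g." means finitely generated. A *Baer \*-ring* is a \*-ring in which the right annihilator of every subset is generated by a projection. For projections, $p\sim q$ means that $p=w^*w$ and $q=ww^*$ for some $w$.

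The class $\mathcal C$ consists of the Baer \*-rings satisfying Berberian's axioms (A1)–(A9), listed in [V1, §2]. It contains all finite $AW^*$-algebras. Our proof uses only the following three facts about $R\in\mathcal C$, valid for every $n\ge1$. Here $X$ is the Stone space of the central projections of $R$, which are identified with characteristic functions on $X$.

**(A8)** *The parallelogram law*, one of the axioms: $p-(p\wedge q)\sim(p\vee q)-q$ for all projections $p,q\in M_n(R)$.

**(B1)** $M_n(R)$ is a finite Baer \*-ring with generalized comparability [B, p. 262].

**(B2)** Consequently [B, Ch. 6], there is a unique function $d_n$ from the projections of $M_n(R)$ to $C(X,[0,\infty))$ that is invariant under $\sim$, is additive on orthogonal pairs, and satisfies $d_n(c1)=nc$ for central projections $c\in R$. It preserves suprema of upward directed families. Moreover, $d_n(p)=d_n(q)$ implies $p\sim q$; in particular, $d_n(p)=0$ implies $p=0$.

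Facts (B1) and (B2) are the classical background that [V1] also quotes in order to define the dimension.

For a submodule $K\subseteq M$, define its *closure* by
$$\overline K=\bigcap\{\ker\varphi:\ \varphi\in\operatorname{Hom}(M,R),\ \varphi(K)=0\}.$$
For f.g. $M$, put $\mathbf bM=\overline 0$ and $\mathbf uM=M/\mathbf bM$. Suprema of dimensions are taken in the boundedly complete lattice $C(X,\mathbb R)$. As in [V1], an unbounded set has supremum $\infty$, a new largest element with $a+\infty=\infty$.

**Theorem** (Vaš [V1, Theorems 11, 17 and 19]). *Let $R\in\mathcal C$.*

**I. Splitting.** *If $K$ is a submodule of a f.g. module $M$, then $M/\overline K$ is f.g. projective. So $\overline K$ is a direct summand of $M$, and $M\cong\mathbf bM\oplus\mathbf uM$.*

**II. Dimension.** *The rule $d(pR^n)=d_n(p)$ defines an isomorphism invariant of f.g. projective modules, additive on direct sums. For any module $M$ put*
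$$\dim M=\sup\{d(P):\ P\subseteq M\text{ f.g. projective}\}.$$
*This function has the following properties.*

1. *(Extension) $\dim P=d(P)$ for f.g. projective $P$.*
2. *(Additivity) $\dim M=\dim N+\dim M/N$ for all $N\subseteq M$.*
3. *(Cofinality) $\dim\bigcup_iM_i=\sup_i\dim M_i$ for directed unions.*
4. *(Continuity) $\dim K=\dim\overline K$ for every submodule $K$ of a f.g. module.*
5. *For f.g. $M$, $\dim\mathbf bM=0$ and $\dim M=d(\mathbf uM)$.*
6. *Properties 1–4 determine $\dim$ uniquely.*

**III. Torsion.** *The modules of dimension zero form the torsion class of both the Lambek and the Goldie torsion theory. The torsion submodule of a f.g. module $M$ is $\mathbf bM$.*

### Previous proofs

Lück [L, Theorem 0.6] proved I and the real-valued version of II for finite von Neumann algebras. The heart of the matter is the formula
$$\dim K=d(\overline K)\qquad\text{for every submodule }K\subseteq R^n.\tag{$\star$}$$
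He obtains it from an equivalence with the category of Hilbert modules, polar decomposition, and normality of the trace.

For $\mathcal C$, Vaš [V1] first uses theorems of Pyle to identify Berberian's regular ring $Q$ with the maximal ring of quotients of $R$, and hence with its injective envelope. She then applies Johnson's correspondence between complements in $R^n$ and summands of $Q^n$, and identifies four descriptions of the closure. She proves a supremum formula over $Q$, transfers it to $R$, and finally invokes Lück's argument.

In [V2] she removed (A9). In [V3] she extended the theory to strongly semihereditary rings with positive definite involution. That proof, the most recent I know, again obtains the dimension through a regular overring.

### What is new

The new contribution is a direct proof of $(\star)$ from the parallelogram law. One lemma (Lemma 2) shows both that $d$ is an isomorphism invariant and that a f.g. submodule of $R^n$ has the same dimension as its closure.

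The passage from projections to modules then needs no overring, injective envelope, theory of nonsingular modules, square root or polar decomposition. (Berberian's proof of the shared input (B1) does use $Q$; I do not reprove his theorem.) No lemma of [L], [V1] or [V3] is assumed.

Some ingredients are old. Using a graph as a common complement goes back to von Neumann [N]. The splitting in Lemma 1 is known; compare [V3, §3]. The deduction of properties 1–6 from $(\star)$ follows Lück, and is given in full.

## 2. Proof of the theorem

### Closures

**Lemma 1.** *For every submodule $K\subseteq R^n$, there is a projection $p$ with $\overline K=pR^n$. This is the smallest direct summand of $R^n$ containing $K$.*

*Proof.* Let $A=\{a\in M_n(R):aK=0\}$. By (B1), its right annihilator is $pM_n(R)$ for a projection $p$. Functionals on $R^n$ are rows, so $x\in\overline K$ if and only if $Ax=0$. This says that the matrix with columns $x,0,\dots,0$ lies in $pM_n(R)$, that is, $x\in pR^n$.

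If $e$ is an idempotent with $K\subseteq eR^n$, then $1-e\in A$, so $\overline K\subseteq eR^n$. ∎

*Proof of I.* Write $M=R^n/N$ and $K=L/N$. The functionals on $M$ killing $K$ are the functionals on $R^n$ killing $L$. Hence $\overline K=\overline L/N$, and $M/\overline K\cong R^n/\overline L$ is f.g. projective by Lemma 1. ∎

In particular, **every f.g. submodule $F$ of $R^n$ is projective**, because the coordinate functionals show that $\mathbf bF=0$.

Part I also shows that, for f.g. $M$, our closure is the torsion-theoretic closure of [V1]: $\overline K/K$ is the largest submodule of $M/K$ with no nonzero functional. It contains every such submodule by definition. It is a summand, so its own functionals extend to $M/K$ and therefore vanish.

### Three rules for summands

By Lemma 1, $p\mapsto pR^n$ is an order isomorphism from the projections of $M_n(R)$ onto the direct summands of $R^n$. The join of a family of summands is the closure of its sum. Put $d(pR^n)=d_n(p)$. For summands $P,S,P_i$ of $R^n$ we have:

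- **(D1)** $d(P\times0)=d(P)=d(0\times P)$, where the products lie in $R^{n+m}$.
- **(D2)** If $P\cap S=0$, then $d(\overline{P+S})=d(P)+d(S)$.
- **(D3)** If $(P_i)$ is upward directed, then $d\big(\overline{\bigcup_i P_i}\big)=\sup_i d(P_i)$.

For (D1), let $c\in R$ be a central projection and let $e_{jj}$ be the diagonal matrix units. The $n+m$ projections $ce_{jj}$ are orthogonal, equivalent and sum to $c1$, so each has dimension $c$. Hence $p\mapsto d_{n+m}(\operatorname{diag}(p,0))$ and $p\mapsto d_{n+m}(\operatorname{diag}(0,p))$ both have the properties that characterize $d_n$.

For (D2), the corresponding projections satisfy $p\wedge s=0$, so (A8) gives $p\sim(p\vee s)-s$. Rule (D3) is part of (B2).

### The graph lemma

**Lemma 2.** *Let $P$ be a summand of $R^m$ and let $f:P\to R^n$ be an injective homomorphism. Then $d(P)=d\big(\overline{f(P)}\big)$.*

*Proof.* Put $S=\overline{f(P)}$ and $\Gamma=\{(x,f(x)):x\in P\}$. If $R^m=P\oplus P'$, then $\Gamma$ is a summand of $R^m\times R^n$ with complement $P'\times R^n$. It meets $0\times S$ trivially because it is a graph, and it meets $P\times0$ trivially because $f$ is injective. Moreover,
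$$\Gamma+(P\times0)=P\times f(P),\qquad \Gamma+(0\times S)=P\times S.$$
A functional on a product is a pair of functionals, so closures of products are computed factor by factor. Thus both sums have closure $P\times S$. By (D1) and (D2),
$$d(\Gamma)+d(P)=d(P\times S)=d(\Gamma)+d(S).$$
Cancel $d(\Gamma)$. ∎

### Proof of II

Apply Lemma 2 to an isomorphism between two summands. It shows that $d$ is a well-defined isomorphism invariant of f.g. projective modules. By (D1) and (D2), it is additive on direct sums. So $\dim$ is defined, and it is plainly isomorphism invariant and monotone under inclusion.

Let $K\subseteq R^n$, and let $F$ run over the f.g. submodules of $K$. Each $F$ is projective, so Lemma 2 gives $d(F)=d(\overline F)$. The summands $\overline F$ form a directed family whose union lies between $K$ and $\overline K$. By (D3),
$$\dim K=\sup_F d(F)=\sup_F d(\overline F)=d(\overline K).$$
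This proves $(\star)$.

*Extension.* Apply $(\star)$ to a summand of $R^n$.

*Additivity.* Let $P\subseteq N$ and $S\subseteq M/N$ be f.g. projective. Then $S$ lifts to an isomorphic submodule of $M$ meeting $N$ trivially, so $d(P)+d(S)\le\dim M$. Taking suprema over $P$ and then over $S$ gives $\dim N+\dim M/N\le\dim M$.

Conversely, let $P\subseteq M$ be f.g. projective, and put $K=P\cap N$. Identify $P$ with a summand of some $R^n$. By Lemma 1, $P=\overline K\oplus S$ for some $S$. Since $S\cap N=0$, the f.g. projective module $S$ embeds in $M/N$. By $(\star)$,
$$d(P)=d(\overline K)+d(S)=\dim K+d(S)\le\dim N+\dim M/N.$$
Take the supremum over $P$.

*Cofinality.* Every f.g. submodule of a directed union lies in one of its terms.

*Continuity.* Write $M=R^n/N$, $K=L/N$ and $\overline K=\overline L/N$, as in the proof of I. Additivity and $(\star)$ give
$$\dim N+\dim K=\dim L=\dim\overline L=\dim N+\dim\overline K.$$
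Since $\dim N\le n$, it can be cancelled.

*Properties 5 and 6.* Continuity at $K=0$ gives $\dim\mathbf bM=0$. Additivity and Extension then give $\dim M=d(\mathbf uM)$ for f.g. $M$. The same deduction applies to any function with properties 1–4. Such a function therefore agrees with $\dim$ on f.g. modules, and by Cofinality on all modules. ∎

### Proof of III

By Additivity and Cofinality, the modules of dimension zero are closed under submodules, quotients, extensions and direct sums. So they form a hereditary torsion class. By $(\star)$ and (B2), a submodule of $R^n$ of dimension zero is zero. For f.g. $M$, it follows that $\mathbf uM$ is torsion-free. Since $\dim\mathbf bM=0$, the torsion submodule of $M$ is $\mathbf bM$.

*Lambek theory.* A module $M$ is Lambek torsion precisely when $\operatorname{Hom}(N,R)=0$ for all $N\subseteq M$. If $\dim M=0$, the image of any map $N\to R$ has dimension zero, so it is zero. Conversely, if $M$ is Lambek torsion, it has no nonzero projective submodule, so $\dim M=0$.

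*Goldie theory.* The Goldie torsion-free modules are those in which no nonzero element has an essential annihilator. So it suffices to show that $\dim R/I=0$ if and only if the right ideal $I$ is essential.

If $I$ is essential, then the summand $\overline I$ is $R$, and $\dim R/I=0$ by $(\star)$ and Additivity. Conversely, suppose that $\dim R/I=0$. A right ideal $J$ with $J\cap I=0$ embeds in $R/I$, so $\dim J=0$ and $J=0$. ∎

**Remark.** The involution served only to supply (D1)–(D3). The same proof gives I and II for any ring whose matrix rings are Baer rings, and any nonnegative function $d$ on the summands of the modules $R^n$ satisfying these three rules. Conversely, the three rules follow from II.

## 3. The $K_0$ theorem

Let $Q\supseteq R$ be Berberian's regular ring of $R\in\mathcal C$. Each $M_n(Q)$ is a Baer \*-ring with the same projections as $M_n(R)$ [B, pp. 250, 262].

**Corollary** (see [V1, Corollary 25]). *The map $[P]\mapsto[P\otimes_RQ]$ is an isomorphism between the monoids of isomorphism classes of f.g. projective modules over $R$ and over $Q$. Its inverse sends the class of a summand $S\subseteq Q^n$ to $[S\cap R^n]$. Hence $K_0(R)\cong K_0(Q)$.*

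*Proof.* The map sends $[pR^n]$ to $[pQ^n]$, so it is onto by Lemma 1 for $Q$.

Since the projection lattices coincide, $d(pQ^n):=d_n(p)$ satisfies (D1) and (D2), and Lemma 2 holds over $Q$. Suppose that $pQ^n\cong qQ^n$, where we pad with zeros to make the sizes equal. Then $d_n(p)=d_n(q)$, so $p\sim q$ in $M_n(R)$ by (B2). Hence $pR^n\cong qR^n$, and the map is injective.

Finally, $pQ^n\cap R^n=\{x\in R^n:px=x\}=pR^n$. ∎

## 4. A complement: the parallelogram axiom is automatic

Nothing above depends on this section. Our proof rests on (A8), and Berberian asked whether that axiom is needed [B, p. 254]. The question is recorded as open in [V2] and [V3].

A Gram–Schmidt argument answers it. Step 2 below is closely related to Ara's characterization [A] of the \*-regular rings in whose matrix rings the left and right projections of each element are equivalent, and I claim no priority for that step.

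**Proposition.** *Axioms (A1)–(A7) imply (A8).*

We use the following facts, which hold under (A1)–(A7) ([B, Ch. 8], summarized in [V1, §2.3]). The element $2$ is invertible in $R$, and $R$ is a \*-subring of a regular Baer \*-ring $Q$ whose partial isometries all lie in $R$. In $Q$:

- there is a central $i$ with $i^2=-1$ and $i^*=-i$;
- a sum $t=\sum x_j^*x_j$ vanishes only if every $x_j$ does;
- each such $t$ has a self-adjoint square root $t^{1/2}$ in its bicommutant;
- each $a$ equals $u(a^*a)^{1/2}$ for some partial isometry $u$.

In particular, $M_n(Q)$ is regular with a proper involution. So every f.g. submodule of $Q^n$ is the image of a projection.

*Proof. Step 1: partial isometries of $M_n(Q)$ lie in $M_n(R)$.* Let $a$ be an entry of a partial isometry $w$, and put $v=1-w^*w$. The identity $w^*w+v^*v=1$ shows that $1-a^*a$ is a sum of elements $x^*x$. The roots $h=(a^*a)^{1/2}$ and $k=(1-a^*a)^{1/2}$ commute, so $z=h+ik$ is unitary and lies in $R$. Hence $h=(z+z^*)/2\in R$ and $a=uh\in R$.

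The two matrix rings therefore have the same projections and the same relation $\sim$. It suffices to prove (A8) in $M_n(Q)$.

*Step 2: isomorphic f.g. submodules $U,V\subseteq Q^n$ are isometric for the form $x^*y$.* For $x\in Q^n$, put $h=(x^*x)^{1/2}$ and write $hQ=eQ$ with $e$ a projection. Since the form is definite, $xr\mapsto hr$ is a well-defined isometry of $xQ$ onto $eQ$. Since $h=h^*$, the right annihilator of $h$, and hence of $x$, is $(1-e)Q$. So the isometry class of $xQ$ depends only on the annihilator of $x$.

Now let $f:U\to V$ be an isomorphism. We induct on the number of generators of $U$, the case $U=0$ being trivial. Let $x$ be one of the generators. Then $xQ$ and $f(x)Q$ are isometric by the previous paragraph. Their orthogonal complements in $U$ and $V$ are both isomorphic to $U/xQ$, which needs one generator fewer. These complements are isometric by induction, and the two isometries add.

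*Step 3.* Let $g:pQ^n\to qQ^n$ be a surjective isometry, where $p,q$ are projections. The matrix $w$ of $g\circ p$ satisfies $w^*w=p$. Then $ww^*$ is a projection with image $qQ^n$, so it equals $q$. By Step 2, projections with isomorphic images are therefore equivalent.

For arbitrary projections $p,q$ with images $U,V$, the images of $p\wedge q$ and $p\vee q$ are $U\cap V$ and $U+V$. The isomorphism $U/(U\cap V)\cong(U+V)/V$ now gives (A8). ∎

Since (A1)–(A7) also imply (A9) by [V2], these seven axioms alone define $\mathcal C$.
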